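\documentclass[11pt]{amsart}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title[A simple parallel algorithm for the LLL]{A simple parallel algorithm for the Lov\'{a}sz Local Lemma via non-maximal independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'{a}sz Local Lemma (LLL) is a basic tool of probabilistic combinatorics, and the resampling algorithm of Moser \& Tardos (2010) makes it constructive. Haeupler \& Harris (2015) showed that an instance satisfying the Shearer criterion with $\epsilon$-slack can be solved in roughly $\epsilon^{-1}\log^2 n$ time on an EREW PRAM. Their algorithm lists all resampling histories allowed by a random table, and then merges a maximal consistent family of them.

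We give a short, self-contained proof of this theorem, which lists no histories and computes no maximal independent set. In each round we resample a random independent set that touches each true bad event with probability at least $1/3$. This suffices for the usual bound on the number of rounds, and a four-line recursion finds such a set in nearly logarithmic time. The resulting bounds are also free of a parameter in the original theorem that can be exponentially large.
\end{abstract}

\maketitle

\section{Introduction}
The Lov\'{a}sz Local Lemma (LLL) \cite{lll-orig} gives conditions under which many unlikely events can be avoided at once. We use its variable form. A probability space $\Omega$ consists of independent variables $X_1,\dots,X_n$. There is a set $\mathcal B$ of $m$ \emph{bad events}, and each $B\in\mathcal B$ is determined by a given non-empty set of variables $S_B\subseteq[n]$. We write $A\sim B$ if $S_A\cap S_B\neq\emptyset$; in particular $B\sim B$. The \emph{dependency graph} joins distinct events $A\sim B$, and a set of events is \emph{independent} if it spans no edge of this graph.

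Suppose that each $B$ has $P_\Omega(B)\le p$ and that $A\sim B$ holds for at most $d$ events $A$. The symmetric LLL says that if $epd\le 1$, then some configuration \emph{avoids} $\mathcal B$, that is, makes every bad event false. Moser \& Tardos \cite{moser-tardos} find such a configuration by drawing $X\sim\Omega$ and then repeatedly \emph{resampling} a true bad event $B$, which means drawing new values for the variables in $S_B$.

\subsection{Parallel algorithms for the LLL}
The parallel algorithm of Moser \& Tardos resamples, in each round, a maximal independent set (MIS) of the true bad events. These events are supplied by a problem-specific subroutine, called a \emph{Bad-Event Checker}. If $epd(1+\epsilon)\le1$, or more generally if the Shearer criterion holds with $\epsilon$-slack (see Section~\ref{shearer-sec}), then about $\epsilon^{-1}\log n$ rounds suffice \cite{moser-tardos,kolipaka,hh}. On an EREW (exclusive-read, exclusive-write) PRAM, Luby's MIS algorithm \cite{luby} takes $O(\log^2 m)$ time, so the total run-time has three logarithmic factors. Chung, Pettie \& Su \cite{pettie} removed one of them under the stronger hypothesis $epd^2\le1-\epsilon$. Haeupler \& Harris removed it with no loss in the criterion.\footnote{Throughout, $0<\epsilon\le1$; in \cite{hh} the slack lies in $(0,1/2)$. We write $\log x$ for $\max(1,\log_2x)$ and $\tilde O(t)$ for $t(\log t)^{O(1)}$. An event holds \emph{with high probability} (whp) if its probability is at least $1-n^{-\Omega(1)}$. As usual, we assume that a variable can be sampled in $O(\log mn)$ time.}

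\begin{theorem}[\cite{hh}]
\label{hh-thm}
Assume the Shearer criterion with $\epsilon$-slack, and a Bad-Event Checker that runs in $O(\log mn)$ time on $\poly(m,n)$ processors. Then whp a configuration avoiding $\mathcal B$ can be found on an EREW PRAM in $\tilde O(\epsilon^{-1}(\log n)\log(W'n))$ time with $(W'n/\epsilon)^{O(1)}$ processors.
\end{theorem}

The parameter $W'$ is a sum over all the single-sink ``witness DAGs'' of \cite{hh}. Each DAG contributes the product of the probabilities of the events at its non-sink nodes. The $m$ one-node DAGs contribute $1$ each, so $W'\ge m$, and this is all we need to know about $W'$. In general it can be exponentially large.

We know of two earlier routes to Theorem~\ref{hh-thm}. The original proof develops a theory of prefixes, consistency and merges of witness DAGs. It enumerates an auxiliary class of ``collectible'' DAGs, runs Luby's algorithm on a graph whose vertices are DAGs, and decodes a configuration from the result. Witness DAGs and their collectible variants remain central in later work on deterministic algorithms \cite{harris,mishra}.

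The second route is to run the Moser--Tardos algorithm with the later MIS algorithm of Ghaffari \& Haeupler \cite{gh}, which takes $O(\log m)$ time on an EREW PRAM. This deduction is immediate, but it moves the difficulty into their theorem, which was the first improvement on Luby's EREW bound in 35 years. (There are also much faster distributed algorithms \cite{flin}. They need a stronger criterion, such as $pd^{1000}<1$, and allow unbounded local computation.)

\subsection{Overview of our results}
We prove the following statement, which implies Theorem~\ref{hh-thm}.

\begin{theorem}
\label{main-thm}
Under the hypotheses of Theorem~\ref{hh-thm}, whp a configuration avoiding $\mathcal B$ can be found on an EREW PRAM in $O(\epsilon^{-1}\log(n/\epsilon)\log(mn)\log\log m)$ time with $\poly(m,n)$ processors.
\end{theorem}

The idea is to give up maximality. For a vertex set $I$ in a graph, let $N[I]$ consist of $I$ and all its neighbors, and write $N[v]=N[\{v\}]$.

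\begin{definition}[Weak MIS]
A \emph{weak MIS} of a graph is a random vertex set $I$ that is always independent and satisfies $P(v\in N[I])\ge1/3$ for every vertex $v$.
\end{definition}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample $X$ from $\Omega$.
\While{$X$ does not avoid $\mathcal B$}
\State Let $G$ be the dependency graph restricted to the events that are true on $X$.
\State Using fresh random bits, generate a weak MIS $I$ of $G$.
\State Resample all the events of $I$.
\EndWhile
\end{algorithmic}
\caption{Resampling with a weak MIS}
\label{main-alg}
\end{algorithm}

In Section~\ref{witness-sec}, we show that Algorithm~\ref{main-alg} stops after $O(\epsilon^{-1}\log(n/\epsilon))$ rounds whp. This is the standard witness analysis, which both earlier routes also need, plus one short step: in each round a fixed witness uses up one of its nodes with probability at least $1/3$.

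In Section~\ref{mis-sec}, we generate a weak MIS in $O(\log m\log\log m)$ time. The three short proofs of that section replace the merge theory, the enumeration and Luby's algorithm in the first route, and the theorem of \cite{gh} in the second. Section~\ref{final-sec} adds up the costs. The only outside tools in the proof of Theorem~\ref{main-thm} are inclusion--exclusion, the Chernoff bound, and parallel broadcast and prefix sums.

The table compares the randomized EREW algorithms for $epd(1+\epsilon)\le1$, when $\epsilon$ is constant and $m,n$ are polynomially related. Our contribution is the simpler proof. Its price is a factor $\log\log m$, which falls within the $\tilde O$ of Theorem~\ref{hh-thm}. We do not treat the deterministic algorithm or the concentration bounds of \cite{hh}.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Reference & Method & Run-time\\
\hline\hline
\multicolumn{3}{|c|}{Previous results}\\
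\hline
\cite{moser-tardos} with \cite{luby} & Luby's MIS in each round & $\log^3m$\\
\cite{hh} & Enumerate witness DAGs, then one MIS & $\log^2m$\\
\cite{moser-tardos} with \cite{gh} & Time-optimal MIS in each round & $\log^2m$\\
\hline\hline
\multicolumn{3}{|c|}{This paper}\\
\hline
Algorithm~\ref{main-alg} & Weak MIS in each round & $\log^2m\,\log\log m$\\
\hline
\end{tabular}
\end{center}

\medskip
Several ingredients come from earlier work. Resampling a non-maximal independent set, and the name ``weak MIS,'' are due to Chung, Pettie \& Su \cite{pettie}; their version must cover each vertex with probability $1-1/\poly(d)$. The resampling table is from \cite{moser-tardos}. Our witnesses are the stable-set sequences of Kolipaka \& Szegedy \cite{kolipaka}, which encode single-sink witness DAGs. The estimate in Proposition~\ref{count-prop} is known \cite{kolipaka,hh} (see also \cite{harvey}), and we give a direct proof of it. The sampling process of Section~\ref{mis-sec} and its degree bound are variants of the sparsification used for ruling sets in \cite{kp,bkp}. Simulating shorter intervals of steps on sparser subgraphs follows Ghaffari \& Uitto \cite{gu}. The steps that we have not seen elsewhere are Propositions~\ref{delay-prop} and~\ref{cover-prop}.

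\subsection{The Shearer criterion}
\label{shearer-sec}
For a vector $r:\mathcal B\to[0,\infty)$ and an independent set $I\subseteq\mathcal B$, put
$$
r(I)=\prod_{B\in I}r(B),\qquad Q(I,r)=\sum_{\substack{J\supseteq I\\ J\text{ independent}}}(-1)^{|J|-|I|}\,r(J).
$$

\begin{definition}
The \emph{Shearer criterion} \cite{shearer} holds \emph{with $\epsilon$-slack} if the vector $r=(1+\epsilon)P_\Omega$ has $Q(\emptyset,r)>0$ and $Q(I,r)\ge0$ for every independent $I$.
\end{definition}

We assume this from now on. It holds whenever $epd(1+\epsilon)\le1$ \cite{shearer,kolipaka}, a fact that we use only for the symmetric case in Corollary~\ref{final-cor}.

\section{Witnesses and the number of rounds}
\label{witness-sec}
Number the rounds of Algorithm~\ref{main-alg} by $0,1,2,\dots$, and let \emph{time $t$} be the start of round $t$. After the algorithm stops, all further rounds are empty. Let $z_t(i)$ be the number of times that $X_i$ is resampled before time $t$.

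For the analysis, we draw all the values in advance. The \emph{resampling table} $R$ has independent entries $R(i,0),R(i,1),\dots$ for each $i\in[n]$, each distributed as $X_i$. The value of $X_i$ at time $t$ is $R(i,z_t(i))$. The random bits used for the weak MIS are independent of $R$. Throughout this section we set
$$
\lambda=1+\epsilon/2.
$$

\subsection{Witnesses and resampling tables}

\begin{definition}[Witness]
A \emph{witness} is a sequence $\tau=(I_1,\dots,I_k)$ of non-empty independent subsets of $\mathcal B$, with $|I_1|=1$ and $I_{j+1}\subseteq N[I_j]$ for all $j<k$. Its \emph{nodes} are the pairs $(B,j)$ with $B\in I_j$, and $|\tau|$ is the number of nodes. Its \emph{weight} $w(\tau)$ is the product of $P_\Omega(B)$ over all nodes $(B,j)$.
\end{definition}

\begin{definition}[Compatible and lasting witnesses]
For a node $v=(B,j)$ of $\tau$ and $i\in S_B$, let $y_v(i)$ be the number of nodes $(A,l)$ with $l>j$ and $i\in S_A$.
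\begin{enumerate}
\item $\tau$ is \emph{compatible} with $R$ if, for each node $v=(B,j)$, the values $R(i,y_v(i))$, $i\in S_B$, make $B$ true.
\item A node $v=(B,j)$ is \emph{current} at time $t$ if $z_t(i)=y_v(i)$ for all $i\in S_B$.
\item $\tau$ \emph{lasts until $T$} if it has a current node at each of the times $0,1,\dots,T$.
\end{enumerate}
\end{definition}

The nodes that involve a variable $i$ come from different sets $I_j$, so they have different values $y_v(i)$. Hence distinct nodes read disjoint entries of $R$, and
\begin{equation}
\label{compat-eq}
P(\tau\text{ is compatible with }R)=w(\tau).
\end{equation}

\begin{proposition}
\label{witness-prop}
If $B^*$ is true at time $T$, then some witness with $I_1=\{B^*\}$ is compatible with $R$ and lasts until $T$.
\end{proposition}
\begin{proof}
Make a \emph{record} $(B,t)$ whenever $B$ is resampled in a round $t<T$, and add the record $(B^*,T)$. Draw an arc from $(A,s)$ to $(B,t)$ if $s<t$ and $A\sim B$. Let $\mathcal H$ consist of $(B^*,T)$ and all records with a directed path to it. The \emph{depth} of a record in $\mathcal H$ is the largest number of records on such a path, so $(B^*,T)$ is the only record of depth $1$. Let $I_j$ be the set of events in the records of depth $j$.

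Each round resamples an independent set, so two distinct records $(A,s),(B,t)$ with $A\sim B$ have $s\ne t$ and are joined by an arc. If $(B,t)\in\mathcal H$, it follows that
\begin{equation}
\label{order-eq}
s<t\iff (A,s)\text{ lies in $\mathcal H$ and has greater depth than }(B,t).
\end{equation}
Thus each $I_j$ is independent, and no event occurs twice at the same depth. A record of depth $j+1$ has an arc to one of depth $j$, so $I_{j+1}\subseteq N[I_j]$. The non-empty sets $I_j$ therefore form a witness $\tau$, whose nodes correspond to the records of $\mathcal H$.

By (\ref{order-eq}), the node $v$ corresponding to $(B,t)$ has $y_v(i)=z_t(i)$ for all $i\in S_B$. Since $B$ is true at time $t$, the witness is compatible with $R$.

Finally, given $s\le T$, choose $(B,t)\in\mathcal H$ with $t\ge s$ and $t$ as small as possible. No variable of $B$ is resampled in rounds $s,\dots,t-1$, since the record responsible would lie in $\mathcal H$. So $z_s$ and $z_t$ agree on $S_B$, and the node of $(B,t)$ is current at time $s$.
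\end{proof}

\begin{proposition}
\label{delay-prop}
For a fixed table $R$ and a witness $\tau$ compatible with it,
$$
P(\tau\text{ lasts until }T\mid R)\le\lambda^{|\tau|}e^{-\epsilon T/9}.
$$
\end{proposition}
\begin{proof}
Let $\mathcal E_t$ be the event that $\tau$ lasts until $t$. It is determined by the rounds before time $t$. When it holds, let $v=(B,j)$ be the first node, in some fixed order, that is current at time $t$, and call round $t$ a \emph{hit} if it resamples a variable of $B$. By compatibility, $B$ is true at time $t$. So, conditional on the earlier rounds, the weak MIS produces a hit with probability at least $1/3$.

After a hit, $v$ is never current again, because the counters $z_t(i)$ never decrease. Hence the number $h_t$ of hits before time $t$ is at most $|\tau|$. Put $Z_t=\lambda^{-h_t}$ if $\mathcal E_t$ holds, and $Z_t=0$ otherwise. Since $\mathcal E_{t+1}\subseteq\mathcal E_t$ and $1-1/\lambda=\epsilon/(2+\epsilon)\ge\epsilon/3$, we have
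$$
\bE[Z_{t+1}]\le\Bigl(1-\frac{1-1/\lambda}{3}\Bigr)\bE[Z_t]\le e^{-\epsilon/9}\,\bE[Z_t].
$$
As $Z_0\le1$, this gives $\lambda^{-|\tau|}P(\mathcal E_T)\le\bE[Z_T]\le e^{-\epsilon T/9}$.
\end{proof}

\subsection{Counting witnesses}
The slack in the criterion pays for the factor $\lambda^{|\tau|}$.

\begin{proposition}
\label{count-prop}
We have $\sum_\tau\lambda^{|\tau|}w(\tau)\le3n/\epsilon$, where the sum is over all witnesses.
\end{proposition}
\begin{proof}
Let $r=(1+\epsilon)P_\Omega$ and $q=\lambda P_\Omega$. Inverting the definition of $Q$ gives $\sum_{J\supseteq I}Q(J,r)=r(I)$ for every independent $I$, where $J$ ranges over independent sets. The terms are non-negative by the Shearer criterion, and $r(\emptyset)=1$. So $Q(\cdot,r)$ is the distribution of a random independent set $Y_0$ with $P(Y_0\supseteq I)=r(I)$. Form $Y$ by keeping each element of $Y_0$ independently with probability $\theta=\lambda/(1+\epsilon)$. Then $P(Y\supseteq I)=q(I)$ for every independent $I$.

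Given $|Y_0|=s$, the set $Y$ is empty with probability $(1-\theta)^s>0$ and is a singleton with probability $s\theta(1-\theta)^{s-1}$. The events of $Y_0$ have disjoint variable sets, so $s\le n$. Hence
\begin{equation}
\label{thin-eq}
\frac{P(|Y|=1)}{P(Y=\emptyset)}\le\frac{n\theta}{1-\theta}=\frac{n(2+\epsilon)}{\epsilon}\le\frac{3n}{\epsilon}.
\end{equation}

Next, let $I$ be independent. Its independent supersets are the sets $I\cup K$, where $K$ is independent and disjoint from $N[I]$. Summing over these $K$ and using inclusion--exclusion twice,
$$
P(Y=I)=q(I)\sum_K(-1)^{|K|}q(K)=q(I)\,P(Y\subseteq N[I]).
$$
In other words,
$$
P(Y=I)=q(I)\,P(Y=\emptyset)+q(I)\sum_{\substack{\emptyset\ne J\subseteq N[I]\\ J\text{ independent}}}P(Y=J).
$$
Start from $P(|Y|=1)=\sum_BP(Y=\{B\})$, apply this identity $k$ times, and drop the non-negative remainder. Each witness $\tau=(I_1,\dots,I_l)$ with $l\le k$ contributes the term $q(I_1)\cdots q(I_l)P(Y=\emptyset)$, which equals $\lambda^{|\tau|}w(\tau)P(Y=\emptyset)$. Letting $k\to\infty$ gives
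$$
P(|Y|=1)\ge P(Y=\emptyset)\sum_\tau\lambda^{|\tau|}w(\tau),
$$
and (\ref{thin-eq}) finishes the proof.
\end{proof}

\begin{corollary}
\label{round-cor}
With probability at least $1-1/n$, Algorithm~\ref{main-alg} stops within $O(\epsilon^{-1}\log(n/\epsilon))$ rounds.
\end{corollary}
\begin{proof}
By (\ref{compat-eq}) and Propositions~\ref{witness-prop}--\ref{count-prop}, the probability that some bad event is true at time $T$ is at most
$$
\sum_\tau w(\tau)\,\lambda^{|\tau|}e^{-\epsilon T/9}\le\frac{3n}{\epsilon}\,e^{-\epsilon T/9}.
$$
Take $T=\lceil9\epsilon^{-1}\ln(3n^2/\epsilon)\rceil$.
\end{proof}

\section{A parallel algorithm for a weak MIS}
\label{mis-sec}
In this section, $G=(V,E)$ is an arbitrary graph with at most $m$ vertices. We first define a random independent set by a process with $O(\log m)$ steps. We then run this process at an average cost of $O(\log\log m)$ time per step.

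\subsection{Sampling with doubling probabilities}
Let $L=\lceil\log_2(4m)\rceil$. For $s=0,\dots,L$, let $M_s$ contain each vertex with probability $\rho_s=2^{s-L}$, with all choices independent. Starting from $A_0=V$, define
$$
J_s=A_s\cap M_s,\qquad A_{s+1}=A_s\setminus N[J_s].
$$
We say that $v$ is \emph{removed at step $s$} if $v\in A_s\setminus A_{s+1}$. Since $M_L=V$, every vertex is removed at exactly one step.

Let $J=J_0\cup\dots\cup J_L$, and let $I$ be the set of vertices of $J$ that have no neighbor in $J$. Then $I$ is independent. Observe that no edge joins $J_s$ to $J_{s'}$ for $s<s'$, since $A_{s'}$ is disjoint from $N[J_s]$.

\begin{proposition}
\label{cover-prop}
Every vertex $v$ has $P(v\in N[I])\ge3/8$.
\end{proposition}
\begin{proof}
We claim that for $0\le s<L$,
\begin{equation}
\label{shift-eq}
P(v\text{ is removed at step }s+1)\le2\,P(v\text{ is removed at step }s\text{ and }v\in N[I]).
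\end{equation}
Condition on $M_0,\dots,M_{s-1}$. We may assume that $v\in A_s$, as otherwise both sides vanish. For each $u\in N[v]\cap A_s$, put $U_u=(N[u]\cup N[v])\cap A_s$ and consider the events
$$
\mathcal E_u:\ M_s\cap U_u=\{u\},\qquad\qquad \mathcal F_u:\ M_s\cap U_u=\emptyset\ \text{ and }\ u\in M_{s+1}.
$$
Since $\rho_{s+1}=2\rho_s$, we have
$$
P(\mathcal F_u)=2\rho_s(1-\rho_s)^{|U_u|}\le2\rho_s(1-\rho_s)^{|U_u|-1}=2P(\mathcal E_u).
$$

If $v$ is removed at step $s+1$, then some $u\in N[v]$ lies in $J_{s+1}$. Both $u$ and $v$ survived step $s$, so $\mathcal F_u$ holds. On the other hand, if $\mathcal E_u$ holds, then $u$ lies in $J_s$ and has no neighbor in $J_s$. Thus $u\in I$, so $v$ lies in $N[I]$ and is removed at step $s$. The events $\mathcal E_u$ are disjoint, because $\mathcal E_u$ implies $N[v]\cap J_s=\{u\}$. Summing over $u$ proves (\ref{shift-eq}).

The probability that $v$ is removed at step $0$ is at most $m\rho_0\le1/4$. So summing (\ref{shift-eq}) over $s$ gives $3/4\le2P(v\in N[I])$.
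\end{proof}

\subsection{Running the process on sparse subgraphs}
A single step on the whole graph costs $O(\log m)$ time, since a vertex may have to communicate with $m-1$ others. But a short interval of steps involves only a subgraph of small degree. For $0\le a<b\le L+1$, let $G_{a,b}$ be the subgraph of $G$ induced on
$$
A_a\cap(M_a\cup\dots\cup M_{b-1}).
$$
In particular, $G_{0,L+1}=G$.

\begin{proposition}
\label{degree-prop}
Let $K=10L$. With probability at least $23/24$, every graph $G_{a,b}$ has maximum degree at most $2^{b-a+1}K$.
\end{proposition}
\begin{proof}
Fix $a<b$ and a vertex $u$. Call $u$ \emph{heavy} if it lies in $A_a$ and has more than $K/\rho_a$ neighbors in $A_a$. This is impossible for $a=0$. For $a\ge1$, a heavy vertex has more than $K/\rho_a$ neighbors in $A_{a-1}$, and none of them lies in $M_{a-1}$. So $u$ is heavy with probability at most $(1-\rho_{a-1})^{K/\rho_a}\le e^{-K/2}$.

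Now condition on $A_a$, and suppose that $u\in A_a$ is not heavy. Each of its neighbors in $A_a$ belongs to $G_{a,b}$ independently, with probability at most $\rho_a+\dots+\rho_{b-1}\le2^{b-a}\rho_a$. The number that do has mean at most $2^{b-a}K$. By the Chernoff bound, it exceeds $2^{b-a+1}K$ with probability at most $\exp(-2^{b-a}K/3)\le e^{-K/2}$.

There are at most $m(L+1)^2\le8^L/4$ triples $(u,a,b)$. So the total failure probability is at most $8^Le^{-5L}/2\le1/24$.
\end{proof}

This suggests the following recursion. Neighborhoods in its last line are taken in $H$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State If $b=a+1$, return the vertex set of $H$.
\State Let $c=\lfloor(a+b)/2\rfloor$, and let $H'$ be the subgraph of $H$ induced on its vertices in $M_a\cup\dots\cup M_{c-1}$.
\State Let $J'=\textsc{Sweep}(H',a,c)$.
\State Return $J'\cup\textsc{Sweep}(H-N[J'],c,b)$.
\end{algorithmic}
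\caption{$\textsc{Sweep}(H,a,b)$}
\end{algorithm}

\begin{theorem}
\label{mis-thm}
Given the adjacency matrix of $G$, an EREW PRAM with $\poly(m)$ processors can generate a weak MIS of $G$ in worst-case time $O(\log m\log\log m)$.
\end{theorem}
\begin{proof}
We first check, by induction on $b-a$, that $\textsc{Sweep}(G_{a,b},a,b)$ returns $J_a\cup\dots\cup J_{b-1}$, and that its recursive calls are on $G_{a,c}$ and $G_{c,b}$. For $b=a+1$ the vertex set is $J_a$. Otherwise $H'=G_{a,c}$, so $J'=J_a\cup\dots\cup J_{c-1}$. The graph $H-N[J']$ is then induced on $A_c\cap(M_a\cup\dots\cup M_{b-1})$. It equals $G_{c,b}$, because $A_c$ is disjoint from $M_s$ for $s<c$. In particular, $\textsc{Sweep}(G,0,L+1)$ returns $J$.

In a call with parameters $a,b$, we store $H$ in adjacency arrays of width $D=2^{b-a+1}K$; note that $D\ge m$ in the outermost call. Each vertex owns $D$ slots, each with its own processor. An edge occupies one slot at each endpoint, and these twin slots point to each other. Vertex sets are stored as flags on the vertices. In $O(\log D)$ time, and without memory conflicts, every vertex can broadcast a value to its slots, twin slots can exchange values, and every vertex can compute prefix sums over its slots.

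A constant number of these operations finds $N[J']$. A constant number also builds the arrays of an induced subgraph: each vertex ranks its surviving edges by prefix sums, twins exchange their ranks, and each surviving slot is copied to its new position. If a vertex would have more edges than the width of the recursive call allows, we first delete it from that subgraph; call this an \emph{overflow}. With this rule the timing of all operations depends only on $m$. Each processor can follow the schedule by itself, and the recursion needs no global communication.

A vertex can test its membership in $M_a\cup\dots\cup M_{c-1}$ in $O(b-a)$ time. So a call costs $O(b-a+\log L)$ time, apart from its recursive calls. There are $2L+1$ calls on $O(\log L)$ levels of recursion, and on each level the lengths $b-a$ sum to at most $L+1$. The total time is $O(L\log L)$.

The full procedure draws the sets $M_s$, runs $\textsc{Sweep}(G,0,L+1)$, and outputs those returned vertices that have no returned neighbor in $G$. The first and last steps, and setting up the arrays for $G$, take $O(\log m)$ time. The output is always independent. With probability at least $23/24$ the degree bounds of Proposition~\ref{degree-prop} hold, in which case there is no overflow and the output equals $I$. By Proposition~\ref{cover-prop}, each vertex is therefore in the output or adjacent to it with probability at least $3/8-1/24=1/3$.
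\end{proof}

\section{The parallel algorithm for the LLL}
\label{final-sec}
It remains to combine the two parts.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Compute the adjacency matrix of the dependency graph from the sets $S_B$. This takes $O(\log mn)$ time with $O(m^2n)$ processors. Then run Algorithm~\ref{main-alg}, using Theorem~\ref{mis-thm} for the weak MIS.

In each round we call the Bad-Event Checker, test whether any event is true, restrict the matrix to the true events, and redraw the variables of the selected events. All this takes $O(\log mn)$ time with $\poly(m,n)$ processors. Generating the weak MIS takes a further $O(\log m\log\log m)$ time. By Corollary~\ref{round-cor}, whp the algorithm stops within $O(\epsilon^{-1}\log(n/\epsilon))$ rounds. When it stops, $X$ avoids $\mathcal B$.
\end{proof}

\begin{corollary}
\label{final-cor}
Under the hypotheses of Theorem~\ref{hh-thm}, whp a configuration avoiding $\mathcal B$ can be found on an EREW PRAM in $\tilde O(\epsilon^{-1}(\log n)\log(mn))$ time with $\poly(m,n)$ processors. This implies Theorem~\ref{hh-thm}, and it covers the symmetric criterion $epd(1+\epsilon)\le1$.
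\end{corollary}
\begin{proof}
Let $t=\epsilon^{-1}(\log n)\log(mn)$. Then $\log(n/\epsilon)=O(\log n\log t)$ and $\log\log m=O(\log t)$, so the time in Theorem~\ref{main-thm} is $O(t\log^2t)$. Theorem~\ref{hh-thm} follows because $m\le W'$. The symmetric criterion is a special case, as noted in Section~\ref{shearer-sec}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkp}
T.~Bisht, K.~Kothapalli, S.~V. Pemmaraju. Brief announcement: Super-fast $t$-ruling sets. \emph{Proc. PODC} (2014).

\bibitem{pettie}
K.-M. Chung, S.~Pettie, H.-H. Su. Distributed algorithms for the Lov\'{a}sz local lemma and graph coloring. \emph{Proc. PODC} (2014); \emph{Distributed Computing} 30 (2017).

\bibitem{lll-orig}
P.~Erd\H{o}s, L.~Lov\'{a}sz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland (1975), 609--627.

\bibitem{flin}
M.~Flin, M.~Ghaffari, M.~M. Halld\'{o}rsson, Y.~Maus, A.~Nolin. LOCAL LLL in $\poly(\log\log n)$ rounds. arXiv:2610.17133 (2026).

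\bibitem{gh}
M.~Ghaffari, B.~Haeupler. A time-optimal randomized parallel algorithm for MIS. \emph{Proc. SODA} (2021), 2892--2903.

\bibitem{gu}
M.~Ghaffari, J.~Uitto. Sparsifying distributed algorithms with ramifications in massively parallel computation and centralized local computation. \emph{Proc. SODA} (2019); arXiv:1807.06251.

\bibitem{hh}
B.~Haeupler, D.~G. Harris. Parallel algorithms and concentration bounds for the Lov\'{a}sz Local Lemma via witness DAGs. \emph{ACM Transactions on Algorithms} 13(4) (2017); arXiv:1509.06430.

\bibitem{harris}
D.~G. Harris. Deterministic algorithms for the Lov\'{a}sz Local Lemma: simpler, more general, and more parallel. \emph{Proc. SODA} (2022); arXiv:1909.08065.

\bibitem{harvey}
N.~Harvey, J.~Vondr\'{a}k. An algorithmic proof of the Lov\'{a}sz Local Lemma via resampling oracles. \emph{Proc. FOCS} (2015); arXiv:1504.02044.

\bibitem{kolipaka}
K.~Kolipaka, M.~Szegedy. Moser and Tardos meet Lov\'{a}sz. \emph{Proc. STOC} (2011), 235--244.

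\bibitem{kp}
K.~Kothapalli, S.~V. Pemmaraju. Super-fast 3-ruling sets. \emph{Proc. FSTTCS} (2012).

\bibitem{luby}
M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM Journal on Computing} 15(4) (1986), 1036--1053.

\bibitem{mishra}
O.~S. Mishra, D.~Tsintsilidas. Feasible proofs of the Lov\'{a}sz Local Lemma. arXiv:2612.04782 (2026).

\bibitem{moser-tardos}
R.~Moser, G.~Tardos. A constructive proof of the general Lov\'{a}sz Local Lemma. \emph{Journal of the ACM} 57(2) (2010).

\bibitem{shearer}
J.~B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5 (1985), 241--245.

\end{thebibliography}

\end{document}
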